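\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.93cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{On smooth and Hamiltonian linking of Clifford tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two disjoint Clifford tori in $\R^{2n}$ are smoothly unlinked for every $n\geq 2$, whatever their sizes. This was known for $n=2$, where the tori can even be separated through Lagrangian tori. We then show that the Hamiltonian version of the statement is false. If $7a/4<b\leq 2a$, there are infinitely many Hamiltonian isotopy classes of pairs of disjoint Clifford tori in $\R^4$, of sizes $a$ and $b$, which no Hamiltonian isotopy separates. The obstruction records the order in which one torus crosses a circle of holomorphic planes bounded by the other.
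\end{abstract}
\maketitle

\section{Introduction}

Let $T(c_1,\dots,c_n)\subset\C^n=(\R^{2n},\omega)$ be the product of the round circles enclosing areas $c_1,\dots,c_n$. A \emph{Clifford torus of size $a$} is a Lagrangian torus Hamiltonian isotopic to $T(a,\dots,a)$. By a \emph{link} we mean a finite disjoint union of Lagrangian tori.

\begin{definition}
A link is \emph{smoothly unlinked} if a smooth isotopy carries its components into pairwise disjoint round balls. It is \emph{Lagrangian unlinked} if this can be done through links, and \emph{Hamiltonian unlinked} if it can be done by a Hamiltonian isotopy.
\end{definition}

We require round balls because the components of a smoothly unlinked link already lie in disjoint smoothly embedded balls.

C\^ot\'e \cite[Theorem A]{cote} proved that two disjoint Clifford tori in $\R^4$ are smoothly unlinked, and asked what happens in higher dimensions. Our first theorem answers this question.

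\begin{theoremletter}\label{thm:A}
For every $n\geq 3$, two disjoint Clifford tori in $\R^{2n}$ of arbitrary sizes are smoothly unlinked. If $n\geq 4$, the same holds for any finite number of disjoint Clifford tori.
\end{theoremletter}

In $\R^4$, C\^ot\'e and Dimitroglou Rizell \cite{cdr} improved smooth unlinking of Clifford tori to Lagrangian unlinking. The strongest statement of this kind would be that disjoint Clifford tori are Hamiltonian unlinked. We disprove it.

\begin{theoremletter}\label{thm:B}
Suppose that $7a/4<b\leq 2a$. There are infinitely many Hamiltonian isotopy classes of links $K\sqcup L\subset\R^4$, with $K$ and $L$ Clifford tori of sizes $b$ and $a$, which are Lagrangian unlinked but not Hamiltonian unlinked.
\end{theoremletter}

The range of sizes grows if we allow a third component, or other product tori.

\begin{theoremletter}\label{thm:C}
\leavevmode
\begin{itemize}
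\item[(i)] If $3a/2<b\leq 2a$, there is a link of three Clifford tori in $\R^4$, of sizes $b,a,a$, which is not Hamiltonian unlinked, although each of its two-component sublinks is.
\item[(ii)] For all $a<b\leq 2a$, the conclusion of Theorem \ref{thm:B} holds with $K$ and $L$ Hamiltonian isotopic to $T(b,2b)$ and $T(a,4a)$.
\end{itemize}
\end{theoremletter}

We do not determine all ratios $b/a$ for which two Clifford tori can be Hamiltonian linked; see Section \ref{sec:closing}.

\subsection{Some perspective}
One area estimate underlies all three theorems. For a suitable almost-complex structure, a holomorphic disk must spend area about $a$ each time it meets a Clifford torus $L$ of size $a$. A disk of area at most $a$ therefore misses $L$, and this leads to Theorem \ref{thm:A}.

A disk of area $b\in(a,2a]$ can meet $L$, but in only one place. A Clifford torus $K\subset\R^4$ of size $b$ bounds a circle of such disks. Different strands of $L$ may cross this family, but they cannot pass each other, so the cyclic order of the crossings carries information. A Lagrangian isotopy can shrink $L$ and destroy this information. A Hamiltonian isotopy cannot.

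The argument is a relative of the symplectic camel theorem \cite{camel}. The excluded move is the analogue of the commutation of overcrossings, which is allowed for smooth ribbon tori in $\R^4$; see \cite{satoh}.

\subsection{Organization}
Section \ref{sec:prep} reviews earlier work and proves the area estimate. Theorem \ref{thm:A} is proved in Section \ref{sec:smooth}. Section \ref{sec:invariant} defines the obstruction to Hamiltonian unlinking. Section \ref{sec:construction} constructs the links of Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:closing} lists what remains open.

\section{Context and preparatory material}\label{sec:prep}

\subsection{Conventions}
Let $\lambda$ be a primitive of $\omega$. A Lagrangian torus is \emph{$a$-integral} if all periods of $\lambda$ on it lie in $a\Z$. Almost-complex structures are $\omega$-compatible and equal to $i$ outside a compact set. Hamiltonian isotopies are compactly supported.

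A \emph{chart} for a Lagrangian torus is a Weinstein embedding of a neighborhood of the zero section of $(\T^n\times\R^n,\sum dp_j\wedge dq_j)$, where $\T^n=\R^n/\Z^n$. We write $N_r$ for the image of $\{|p|\leq r\}$. For a link, $N_r$ is the union of these sets over the components. On a chart, define $J_R$ by
\[
J_R\,\partial_{p_j}=R\,\partial_{q_j}\qquad(R>0).
\]

We use two standard facts. An isotopy of links along which the periods of $\lambda$ are constant is induced by a Hamiltonian isotopy. A symplectic embedding of a neighborhood of a closed polydisk into $\C^n$ agrees on the polydisk with a Hamiltonian diffeomorphism; this is the extension after restriction principle \cite{schlenk}.

\subsection{Some prior work}
Dimitroglou Rizell and Evans \cite{dre} proved, in all dimensions, that a monotone torus is null-homologous in the complement of any monotone torus whose monotonicity constant is at least as large. They stretch the neck along the larger torus to keep holomorphic disks away from it. Part (i) of Lemma \ref{lem:area} below is a version of their argument.

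Ekholm and Smith \cite{es} combined neck-stretching with framed moduli spaces, in the spirit of Abouzaid \cite{abouzaid}, to obtain homotopical information about links of Whitney spheres. Section \ref{sec:smooth} applies this idea to Clifford tori.

In dimension four, Dimitroglou Rizell, Goodman and Ivrii \cite{dgi} filled Lagrangian tori by circles of holomorphic planes. Both \cite{cote} and \cite{cdr} rely on these fillings. It is shown in \cite{cdr} that a link in $\R^4$ is Lagrangian unlinked whenever the fundamental group of each component maps trivially to that of the complement of the others. Our examples satisfy this condition, so the criterion has no Hamiltonian counterpart.

\subsection{An area lemma}

\begin{lemma}\label{lem:area}
Let $L\subset\C^n$ be a link of $a$-integral tori, with disjoint charts defined for $|p|\leq\e$. There are constants $\rho\in(0,\e)$ and $R_0$, depending only on $a$ and $\e$, with the following property. Suppose that $J=J_R$ on $N_\e$, where $R\geq R_0$. Let $u:\Sigma\to\C^n$ be a $J$-holomorphic map from a closed disk, with $u(\partial\Sigma)\cap N_\e=\emptyset$.
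\begin{itemize}
\item[(i)] If $\area(u)\leq a$, then $u$ misses $N_\rho$.
\item[(ii)] If $\area(u)\leq 2a$, then $u^{-1}(N_\rho)$ lies in a single component of $u^{-1}(N_\e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=Rp$. Then $y+iq$ are holomorphic coordinates on $N_\e$, and the Euclidean area of a holomorphic curve in these coordinates is $R$ times its symplectic area. We use Lelong's inequality: a nonconstant holomorphic curve through the center of a ball of radius $s$, with no boundary in the ball, has Euclidean area at least $\pi s^2$ there.

Set $c=\pi\e/16$. Choose $\rho<\e/8$ so that $e:=8a\rho/\e$ is less than $c/2$. Choose $R_0$ so that $R_0\e\geq4$ and $\pi R_0\rho^2>2a$. We may assume that $u$ is nonconstant and that $\area(u)\leq 2a$.

\emph{Step 1: crossing the shell $\{\e/2<|p|<\e\}$ costs area $c$.} Let $\Sigma'\subset\Sigma$ be a compact subsurface whose boundary maps outside the shell, and which contains a path crossing the shell. Along this path we find $\lfloor R\e/2\rfloor\geq R\e/4$ centers of disjoint open balls of radius $1/2$ contained in the shell. Hence $\area(\Sigma')\geq R^{-1}(R\e/4)(\pi/4)=c$.

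\emph{Step 2: boundary circles have small action.} Let $\sigma=p\cdot dq$ and $\alpha=\sigma/|p|=-d|y|\circ J$. Since $|y|$ is convex, $u^*d\alpha\geq0$. For a regular value $r\in(0,\e)$ of $|p\circ u|$, put $\Sigma_r=u^{-1}(N_r)$. The form $u^*\alpha$ is positive along the oriented boundary of $\Sigma_r$. By Stokes' theorem, $\int_{\partial\Sigma_r}u^*\alpha$ is nondecreasing in $r$, and
\[
r\int_{\partial\Sigma_r}u^*\alpha=\area(\Sigma_r)\leq2a.
\]
Letting $r$ tend to $\e$ shows that all these integrals are at most $2a/\e$. Now fix a regular value $r\in(2\rho,4\rho)$. Each boundary circle $\gamma$ of $\Sigma_r$ then satisfies
\begin{equation}\label{eq:small}
0<\int_\gamma u^*\sigma\leq e.
\end{equation}

\emph{Step 3: holes have almost integral area.} Let $S$ be a component of $\Sigma_r$ which meets $u^{-1}(N_\rho)$. If $S$ were a disk, $u|_S$ would lift to the universal cover of the chart. Lelong's inequality would then give $\area(S)\geq\pi R\rho^2>2a$. So $S$ has an inner boundary circle. This circle bounds a disk $H\subset\Sigma$, which we call a \emph{hole} of $S$.

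On $N_\e$, the form $\lambda-\sigma$ is closed with periods in $a\Z$. The orientation of $\partial H$ is opposite to the one induced by $S$. By \eqref{eq:small} and positivity of area,
\begin{equation}\label{eq:hole}
ka-e\leq\area(H)<ka\qquad\text{for some integer }k\geq1.
\end{equation}
Let $\widehat S$ be the disk formed by $S$ and its holes. By Step 1, the complement of $\widehat S$ has area at least $c$. Thus $\area(u)\geq a-e+c>a$, which proves (i).

\emph{Step 4: proof of (ii).} Suppose that $S$ and $S'$ are as in Step 3 and lie in different components of $u^{-1}(N_\e)$. If $\widehat S$ and $\widehat S'$ are disjoint, then $\area(u)\geq2(a-e)+c>2a$.

Otherwise we may assume that $\widehat S'$ lies in a hole $H$ of $S$. The annulus between $\partial H$ and $\partial\widehat S'$ must leave $N_\e$, so $\area(H)\geq a-e+c>a$. Then $k\geq2$ in \eqref{eq:hole}, and $\area(u)\geq2a-e+c>2a$. Both cases are impossible.
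\end{proof}

\section{Smooth unlinking in higher dimensions}\label{sec:smooth}

\subsection{Framed null-bordisms}
Let $A=T(a,\dots,a)$. Let $\theta_1,\dots,\theta_n$ be its angular coordinates, and let $\beta_1,\dots,\beta_n$ be the classes of the coordinate disks.

\begin{proposition}\label{prop:bordism}
Let $Z$ be a link of Clifford tori of sizes at least $a$, disjoint from $A$, and fix $j$. There are a compact stably parallelizable $n$-manifold $M$ with $\partial M=M_0\sqcup M_1$ and a map
\[
w:W=(M\times S^1)\cup_{M_1\times S^1}(M_1\times D^2)\longrightarrow\C^n-Z
\]
with the following properties. It sends $M\times S^1$ to $A$, it sends each circle $\{\mathrm{pt}\}\times S^1$ to a loop in the class $\partial\beta_j$, and it restricts to a diffeomorphism $\partial W=M_0\times S^1\to A$.
\end{proposition}

\begin{proof}
Choose $J_1$ as in Lemma \ref{lem:area} near each component of $Z$, using charts disjoint from $A$, and generic elsewhere. Join $J_0=i$ to $J_1$ by a generic path $J_s$. Let $M$ be the space of pairs $(s,[u])$, where $[u]$ is an unparametrized $J_s$-holomorphic disk with boundary on $A$ in the class $\beta_j$.

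These disks have the least possible positive area. So they are simple \cite{lazzarini} and do not bubble. The $J_0$-disks are the coordinate disks, which are regular \cite{cho}. Hence $M$ is a compact $n$-manifold, with boundary components $M_0$ and $M_1$ lying over $s=0$ and $s=1$. The disks in $M_1$ miss $Z$ by Lemma \ref{lem:area}(i).

The function $\theta_j$ has degree one on each boundary circle, so the circle bundle of boundaries over $M$ is trivial. We may therefore choose parametrizations $u_m$ depending smoothly on $m\in M$. Evaluation defines $w$.

It remains to trivialize $TM$ stably. Up to trivial summands, $TM$ is the index bundle of the linearized operators at the $u_m$. Deform $J_s$ to $i$ through compatible structures, and deform the operators to $\bar\partial$ on the trivial bundle $\C^n$. The boundary condition at $e^{i\phi}$ is $\bigoplus_k ie^{i\theta_k(u_m(e^{i\phi}))}\R$. The map $(m,\phi)\mapsto\theta_k(u_m(e^{i\phi}))$ is homotopic to $c_k(m)+\delta_{jk}\phi$ for some $c_k:M\to\R/2\pi\Z$. After this homotopy, multiplication of the $k$th coordinate by $e^{-ic_k(m)}$ makes the family of operators constant. So the index bundle is stably trivial.
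\end{proof}

The manifold $W$ is stably parallelizable, since we can multiply a stable framing of $M$ by the framing of $D^2$.

\begin{corollary}\label{cor:gauss}
Let $A,B\subset\C^n$ be disjoint Clifford tori, $n\geq2$. The Gauss map $G:A\times B\to S^{2n-1}$, $G(x,x')=(x-x')/|x-x'|$, is null-homotopic.
\end{corollary}

\begin{proof}
We may assume that $A$ is standard and that its size is at most that of $B$. Let $\Gamma$ be the preimage of a regular value of $G$. Proposition \ref{prop:bordism}, with $Z=B$, extends $G$ over $W\times B$. So $\Gamma$ bounds a framed surface in $W\times B$.

For $k\neq j$, the class $[d\theta_k]$ extends over $W$, because it vanishes on $\partial\beta_j$. All classes in $H^1(B)$ extend over $W\times B$. These classes therefore vanish on $\Gamma$. Letting $j$ vary gives $[\Gamma]=0$ in $H_1(A\times B)$.

Now take $j=1$ and frame $A\times B$ stably as the boundary of $W\times B$. The Pontryagin--Thom construction gives
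\[
[A\times B,S^{2n-1}]\cong\Omega_1^{\mathrm{fr}}(A\times B)\cong H_1(A\times B)\oplus\Omega_1^{\mathrm{fr}}.
\]
We have just shown that both components of the class of $G$ vanish.
\end{proof}

\subsection{The case $n\geq4$}
Haefliger \cite{haefliger} proved the following. Let $N$ be a closed $n$-manifold and suppose that $2m\geq3n+4$. Then two smooth embeddings $N\to\R^m$ are isotopic if their Gauss maps $(N\times N)-\mathrm{diagonal}\to S^{m-1}$ are equivariantly homotopic. For $m=2n$, this applies when $n\geq4$.

Compare a link of Clifford tori with the link obtained by translating its components far apart. The two Gauss maps agree on pairs of points in the same component. On the product of two different components, both are null-homotopic by Corollary \ref{cor:gauss}. So the links are isotopic. This proves Theorem \ref{thm:A} for $n\geq4$.

\subsection{The case $n=3$}
We work in $S^6$ and use two classification theorems.
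\begin{itemize}
\item (Avvakumov \cite{avvakumov}.) Let $A$ and $B$ be closed connected orientable $3$-manifolds. Suppose that two embeddings of $A\sqcup B$ have isotopic restrictions to each component and the same homological linking class in $H_1(A)\oplus H_1(B)$. Then they differ by componentwise connected sum with an embedding $g:S^3\sqcup S^3\to S^6$.
\item (Haefliger \cite{haefliger-links}.) Such a $g$ is unlinked if its two linking coefficients in $\pi_3(S^2)=\Z$ vanish.
\end{itemize}
For two Clifford tori, the homological linking class is, up to signs, the class $[\Gamma]=0$ above. So our link is the connected sum of a split link with some $g$. We must show that the linking coefficients of $g$ vanish.

We first express them as cup products. Let $X$ be the exterior of $A\sqcup B$, with boundary $\partial_A\sqcup\partial_B$. The torus $A$ bounds a framed $4$-manifold, which defines a map $\varphi_A$ from the exterior of $A$ to $S^2$. Let $x_A$ be the pullback of an area form of total area one. Define $\varphi_B$ and $x_B$ in the same way. The classes of $x_A$ and $x_B$ are Alexander dual to $A$ and $B$, and $x_A^2=x_B^2=0$.

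Since the homological linking class vanishes, $x_A=d\eta$ near $B$. Cutting off $\eta$ gives a lift $\tilde x_A\in H^2(X,\partial_B)$. Likewise we get a lift $\tilde x_B\in H^2(X,\partial_A)$. Put
\[
\tau_A=\int_X\tilde x_A\wedge x_A\wedge\tilde x_B,\qquad
\tau_B=\int_X\tilde x_A\wedge x_B\wedge\tilde x_B.
\]
Changing $\tilde x_A$ by the coboundary of $\zeta\in H^1(\partial_B)$ changes these numbers by $\pm\int_{\partial_B}\zeta\wedge x_A\wedge x_B$ and $\pm\int_{\partial_B}\zeta\wedge x_B^2$. Both integrals vanish. By symmetry, $\tau_A$ and $\tau_B$ are independent of both lifts, so they are isotopy invariants.

Stokes' theorem gives $\tau_A=\pm\int_B\eta\wedge x_A$, which is the Hopf invariant of $\varphi_A|_B$. In the connected sum of a split link with $g$, define $\varphi_A$ by a boundary connected sum of framed $4$-manifolds. Then the preimage of a regular value of $\varphi_A|_B$ lies in the spherical summand of $B$. Hence $\tau_A$, and likewise $\tau_B$, is a linking coefficient of $g$ up to sign.

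To compute these numbers, assume that $A$ is standard and that its size is at most that of $B$. Let $P=\bigcup_{1\leq s\leq1+\e}sA$, with $\e$ so small that $P$ misses $B$. We may use the isotopic link $A^+\sqcup B$, where $A^+=(1+\e)A$. Apply Proposition \ref{prop:bordism} with $Z=A^+\sqcup B$, and take $X$ to contain $w(W)$. Then $W\cup(P\cap X)$ is a cycle in $(X,\partial_{A^+})$, Poincar\'e dual to a lift of $x_{A^+}$.

Choose the form $\tilde x_B$ to vanish near $P$. Up to sign, the two invariants are then
\[
\int_{M_1\times D^2}w^*(x\wedge\tilde x_B),\qquad x\in\{x_{A^+},x_B\}.
\]
Both $x_B$ and $x_{A^+}$ are exact on $A$; for the latter, note that $A$ lies in a round ball which misses $A^+$. The space $M_1\times D^2$ retracts onto $M_1\times\{1\}$, which $w$ maps into $A$. So $w^*x$ is exact. Since $w^*\tilde x_B$ is closed and vanishes near the boundary, the integrals are zero. This completes the proof of Theorem \ref{thm:A}. \qed

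\section{An obstruction to Hamiltonian unlinking}\label{sec:invariant}

In this section $b\leq2a$, and $K\subset\C^2$ is Hamiltonian isotopic to $T(b,mb)$ for a positive integer $m$. Put $Y=\C^2-K$. Then $\pi_1(Y)=\Z$; see \cite[Section 2.3]{cote}. Let $L\subset Y$ be a link of $a$-integral tori whose fundamental groups map trivially to $\pi_1(Y)$.

A \emph{marking} of $K\sqcup L$ is a choice of charts for all components, such that the first coordinate circle of $K$ bounds a class $\beta\in\pi_2(\C^2,K)$ of area $b$ and Maslov index $2$. We fix a marking.

\subsection{The moduli space of planes}
The chart makes a punctured neighborhood of $K$ into a negative cylindrical end. It carries the cylindrical structure $J_{\mathrm{cyl}}\partial_{p_j}=|p|^{-1}\partial_{q_j}$.

Call an almost-complex structure $J$ on $Y$ \emph{adapted} if it equals $J_{\mathrm{cyl}}$ near $K$, and equals $J_R$ on the neighborhood $N_\e$ of $L$ for some $\e>0$ and some $R\geq R_0(a,\e)$. A \emph{path} of adapted structures will mean a smooth path with a fixed $\e$ and a fixed neighborhood of $K$. Any two adapted structures are joined by a concatenation of paths: first increase $R$, then pass to a common smaller $\e$ and interpolate.

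Let $\M(J)$ be the space of unparametrized embedded $J$-holomorphic planes in $Y$ which are asymptotic to a closed geodesic of $K$ and compactify to a disk in the class $\beta$. The next proposition is standard; compare \cite{dgi}.

\begin{proposition}\label{prop:planes}
For a path $J_s$ of adapted structures, $\bigsqcup_s\M(J_s)$ is a compact surface, and its projection to $[0,1]$ is a submersion.
\end{proposition}

\begin{proof}
With unconstrained asymptotic orbit, the planes have index $\mu(\beta)-1=1$ and normal Chern number $0$. An immersed curve whose index exceeds its normal Chern number is regular for every $J$ \cite[Theorem 1]{wendl}. The asymptotic orbits are simple, so embeddedness is an open condition; see \cite{siefring}. It remains to prove compactness.

By the maximum principle, the planes stay in a fixed ball. By SFT compactness \cite{behwz}, a sequence of them has a subsequence converging to a building of genus zero with one negative end. Each component in $Y$ has area in $b\Z_{>0}$, because $K$ is $b$-integral. The total area is $b$, so there is only one such component.

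The flat torus has no contractible closed geodesics, so the symplectization levels contain no planes. The components of the building form a tree, and this tree is therefore a chain: one plane in $Y$, followed by cylinders. Each cylinder joins homologous orbits, which have equal action, so it is trivial.

The limit is thus a plane in the class $\beta$. It is somewhere injective because its asymptotic orbit is simple. A double point or a critical point would produce double points of nearby immersed curves \cite{mcduff}. So the limit is embedded.
\end{proof}

\subsection{The invariant}
Let $\widetilde Y\to Y$ be the universal cover. Each component of the preimage of $L$ maps diffeomorphically onto a component of $L$. We call these components \emph{sheets}. For a sheet $\Lambda$, let $N_r(\Lambda)$ be the component of the preimage of $N_r$ which contains it. The lifts to $\widetilde Y$ of the planes in $\M(J)$ form a covering space $\widetilde\M(J)$ of $\M(J)$.

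\begin{lemma}\label{lem:onesheet}
If $J$ is adapted, each plane in $\widetilde\M(J)$ meets $N_\rho(\Lambda)$ for at most one sheet $\Lambda$.
\end{lemma}

\begin{proof}
Restrict the plane to a large disk whose complement maps close to $K$. This disk has area at most $b\leq2a$. By Lemma \ref{lem:area}(ii), all its points over $N_\rho$ lie in one connected subset of the domain which maps into $N_\e$. The lift of that subset lies in a single $N_\e(\Lambda)$.
\end{proof}

Let $\kappa$ be an oriented loop in a sheet $\Lambda$. Choose a closed $3$-form Poincar\'e dual to $\kappa$, with compact support in $\Int N_\rho(\Lambda)$. Since $H^3_c(\widetilde Y;\R)\cong H_1(\widetilde Y;\R)=0$, this form equals $d\nu_\kappa$ for some compactly supported $2$-form $\nu_\kappa$. Define a smooth function
\[
f_\kappa:\widetilde\M(J)\to\R,\qquad f_\kappa(u)=\int u^*\nu_\kappa.
\]
By Stokes' theorem, $f_\kappa$ is constant near any plane which misses $N_\rho(\Lambda)$. It is a smoothed linking number of the plane with $\kappa$.

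\begin{definition}
Let $C$ be an oriented compact component of $\widetilde\M(J)$, and let $\kappa,\kappa'$ be loops in \emph{different} sheets. We set
\[
\ell(C;\kappa,\kappa')=\int_Cf_\kappa\,df_{\kappa'}.
\]
\end{definition}

\begin{proposition}\label{prop:invariance}
The number $\ell(C;\kappa,\kappa')$ does not depend on the chosen forms. It is constant when $C$ is continued along a path of adapted structures.
\end{proposition}

\begin{proof}
Another choice of $\nu_\kappa$ differs from the first by a closed form plus a form supported in $N_\rho(\Lambda)$. The closed form changes $f_\kappa$ by a constant on $C$. The other form changes $f_\kappa$ only at planes which meet $N_\rho(\Lambda)$, and $df_{\kappa'}$ vanishes at these planes by Lemma \ref{lem:onesheet}. So $\ell$ is unchanged. Integration by parts gives the same conclusion for $\nu_{\kappa'}$.

Along a path, $C$ sweeps out a cylinder by Proposition \ref{prop:planes}. The functions $f_\kappa$ and $f_{\kappa'}$ are defined on this cylinder. By Lemma \ref{lem:onesheet}, one of them is constant near each of its points. Hence $df_\kappa\wedge df_{\kappa'}=0$, and Stokes' theorem applies.
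\end{proof}

\begin{corollary}\label{cor:vanish}
If $K\sqcup L$ is Hamiltonian unlinked, then all the numbers $\ell(C;\kappa,\kappa')$ vanish, for every adapted $J$.
\end{corollary}

\begin{proof}
A Hamiltonian diffeomorphism transports the marking, the structure $J$ and the numbers $\ell$. So we may assume that the components lie in disjoint round balls, and then that these balls are very far apart. By Proposition \ref{prop:invariance}, we may take $J=i$ outside the balls. Lelong's inequality shows that a plane of area $b$ asymptotic to $K$ cannot reach another ball. So every $f_\kappa$ is locally constant.
\end{proof}

Suppose now that $L$ is connected. Number its sheets $\Lambda_j$, $j\in\Z$, using the deck group. Let $\mathcal S(K,L)$ be the set of integers $k\geq1$ such that $\ell(C;\kappa,\kappa')\neq0$ for some $C$ and some loops $\kappa\subset\Lambda_j$ and $\kappa'\subset\Lambda_{j+k}$.

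\begin{corollary}\label{cor:spectrum}
The set $\mathcal S(K,L)$ is finite and independent of $J$. It depends on the marking only through the induced bases of $H_1(K)$ and $H_1(L)$. It is invariant under Hamiltonian diffeomorphisms of marked links.
\end{corollary}

\begin{proof}
Up to deck transformations there are finitely many $C$, and the planes in each of them meet only finitely many of the sets $N_\rho(\Lambda_j)$. This gives finiteness. Independence of $J$ is Proposition \ref{prop:invariance}, and the last assertion follows by transporting $J$.

Two charts which induce the same basis of $H_1$ restrict to isotopic parametrizations of the torus. We can match these parametrizations by the cotangent lift of an isotopy. The charts then differ by a symplectic germ which fixes the zero section pointwise. Conjugation by fiberwise dilations deforms this germ to the identity. Both deformations preserve the zero section, so they are Hamiltonian near it and can be cut off. Thus the two markings are related, near the link, by a Hamiltonian diffeomorphism which preserves $K$ and $L$.
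\end{proof}

\section{A construction of linked tori}\label{sec:construction}

Theorem \ref{thm:B} and Theorem \ref{thm:C}(ii) are the cases $(m,m')=(1,1)$ and $(m,m')=(2,4)$ of the following statement.

\begin{theorem}\label{thm:general}
Let $a<b\leq2a$, and let $m,m'$ be positive integers with
\[
(m+1)b>3a,\qquad 4b>(8-m')a.
\]
There are infinitely many Hamiltonian isotopy classes of links $K\sqcup L$, with $K$ and $L$ Hamiltonian isotopic to $T(b,mb)$ and $T(a,m'a)$, which are Lagrangian unlinked but not Hamiltonian unlinked.
\end{theorem}

We use coordinates $(z,w)$ on $\C^2$, with $z=x+iy$, $h=\pi|w|^2$ and $t=\arg(w)/2\pi\in\R/\Z$. Then $\omega=dx\wedge dy+dh\wedge dt$. In the $w$-plane, ``above'' and ``below'' refer to $h$.

Let $G(z)$ be a Hamiltonian with flow $\phi_s$, generated by the vector field $X$ with $\iota_X(dx\wedge dy)=dG$. For any function $\chi(t)$, the suspension
\begin{equation}\label{eq:susp}
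(z,h,t)\longmapsto\big(\phi_{\chi(t)}(z),\;h+\chi'(t)G(z),\;t\big)
\end{equation}
is symplectic.

\subsection{Disks in the $z$-plane}
Choose $a'\in(a,b)$ close to $a$. Put $\delta=2a'-b$, so that $0<\delta<a'$. By the hypotheses, we can arrange that
\[
h_0:=mb-\delta-a'>0,\qquad 4\delta<m'a,\qquad a'-a<b-a'.
\]

Let $D\subset(0,a')\times(0,1)$ be a rounded rectangle of area $a$ centered at $(a'/2,1/2)$. Let $D'=D+a'$, where adding a real number means translating in $x$. Then $D'$ is also the image of $D$ under the half-turn $\iota$ about the point $(a',1/2)$.

The union of the translates $D+s$ for $0\leq s\leq b-a'$ has area less than $b$. So it lies in the interior of a rounded rectangle $B\subset(0,\infty)\times(0,1)$ of area $b$. We have
\begin{equation}\label{eq:disks}
D\cap D'=\emptyset,\qquad D\subset\Int B,\qquad D'\subset\Int(B+\delta),\qquad D\cap(B+a')=\emptyset.
\end{equation}

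Put $\eta=(a'-a)/2$ and $z_0=(a'-\eta,1/2)$. The width of $D$ exceeds $a$. Hence $z_0\in\Int D$, and $\Int B$ contains $[\eta,b-\eta]\times\{1/2\}$. Since $2\eta<b-a'$, it follows that
\begin{equation}\label{eq:core}
z_0,\ \iota(z_0)\in\Int(B+s)\qquad\text{for all }s\in[0,\delta].
\end{equation}

\subsection{The large torus}
Fix $0<t_1<\dots<t_5<1$ and small disjoint intervals $I_j$ centered at the $t_j$. Choose a smooth function $\xi:\R/\Z\to[0,a']$ which is monotone between consecutive intervals and takes the constant values
\[
0,\quad\delta,\quad0,\quad\delta,\quad a'\qquad\text{on}\qquad I_1,\quad I_2,\quad I_3,\quad I_4,\quad I_5.
\]
The function $g=h_0+\max(-\xi',0)$ is smooth, and $\int g\,dt=h_0+\delta+a'=mb$. Let $\gamma$ be the curve $\{h=g(t)\}$. Let $\Psi_\xi$ be the suspension \eqref{eq:susp} with $G=y$ and $\chi=\xi$, so that
\[
\Psi_\xi(x,y,h,t)=(x+\xi(t),\,y,\,h+\xi'(t)y,\,t).
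\]
Define
\[
K=\Psi_\xi(\partial B\times\gamma),\qquad V=\Psi_\xi(B\times\gamma).
\]

Since $0<y<1$ on $B$, the projection of $V$ to the $w$-plane lies in
\[
\Omega=\{h_0\leq h\leq h_0+|\xi'(t)|\}.
\]
This set is a necklace of five beads, joined by arcs of the circle $\{h=h_0\}$ over the intervals $I_j$. Each of the first three beads has area $\delta$.

The tori $\Psi_{s\xi}(\partial B\times\gamma)$, for $s\in[0,1]$, also project into $\Omega$, and they have constant periods. So $K$ is Hamiltonian isotopic to $T(b,mb)$.

The solid torus $V$ has boundary $K$. It is foliated by the symplectic disks $B_t=\Psi_\xi(B\times\{(g(t),t)\})$. For $t\in I_j$, the disk $B_t$ is simply $(B+\xi(t))\times\{(h_0,t)\}$.

\subsection{The small torus}
For a small $\e'>0$, consider the regions
\begin{align*}
P&=\{t_1\leq t\leq t_3,\ h_0-\e'\leq h\leq h_0+|\xi'(t)|+\e'\},\\
P'&=\{t_2\leq t\leq t_4,\ h_0-\e'\leq h\leq h_0+|\xi'(t)|+\e'\},
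\end{align*}
with rounded corners. Each contains two beads and has area close to $2\delta$. The curve $\partial P$ crosses $\Omega$ only at $t=t_1,t_3$. The curve $\partial P'$ crosses $\Omega$ only at $t=t_2,t_4$. These crossings alternate around the circle, and this alternation is what $\ell$ will detect.

Fix $k\geq1$. We join $P$ to $P'$ by a thin band, in three pieces.
\begin{enumerate}
\item Attach to the lower side of $P$ an embedded band which spirals outward around $P$ and the first four beads. It runs below $\Omega$ and crosses upward over $I_5$. It then makes $k-1$ further turns. In each turn it runs back above $\Omega$ and $P$, crosses downward over $I_1$ at some $t<t_1$, runs below the earlier turns, and crosses upward over $I_5$. Finally it rises to a large height $H$. Let $\Delta^-$ be the union of $P$ and this band.
\item Continue with a thin horizontal strip $\Delta^0$ at height $H$.
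\item Join the other end of $\Delta^0$ to the upper side of $P'$ by an embedded band which stays above $\Omega$. It may cross $\Delta^-$. Let $\Delta^+$ be the union of $P'$ and this band.
\end{enumerate}
Gluing the pieces abstractly, and rounding corners, gives a disk $\Delta=\Delta^-\cup\Delta^0\cup\Delta^+$ immersed in the $w$-plane. Its area is close to $4\delta<m'a$. Widen the last band, away from $\Omega$ and $\Delta^0$, until the area is exactly $m'a$.

Define $E:D\times\Delta\to\C^2$ by $E(z,w)=(z,w)$ over $\Delta^-$ and $E(z,w)=(\iota(z),w)$ over $\Delta^+$. Over $\Delta^0$, use the suspension \eqref{eq:susp} of the rotation about $(a',1/2)$, with $\chi$ chosen to interpolate between the identity and $\iota$.

For large $H$, the middle piece projects into a box in the $w$-plane. This box is disjoint from $\Omega$, and we arrange that the other two pieces meet it only where they are attached. Those two pieces are disjoint from each other because $D\cap D'=\emptyset$. So $E$ is a symplectic embedding of a polydisk with areas $a$ and $m'a$. It follows that
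\[
L_k=E(\partial D\times\partial\Delta)
\]
is Hamiltonian isotopic to $T(a,m'a)$.

\begin{lemma}\label{lem:lagunlinked}
The sets $E(D\times\partial\Delta)$ and $E(\{z_0\}\times\Delta)$ are disjoint from $K$. Consequently $K\sqcup L_k$ is a Lagrangian unlinked link, and $\pi_1(L_k)\to\pi_1(Y)$ is trivial.
\end{lemma}

\begin{proof}
The boundary $\partial\Delta$ meets $\Omega$ only over the intervals $I_j$. Over $I_1$, $I_3$ and $I_5$, the corresponding disk in the $z$-plane is $D$. Over $I_2$ and $I_4$, it is $D'$. By \eqref{eq:disks}, in each case this disk misses $\partial B+\xi(t)$. This proves the first claim. The second follows from \eqref{eq:core}, together with \eqref{eq:disks} over $I_5$.

Now shrink $D$ to a tiny disk about $z_0$, and then shrink $\Delta$ to a tiny disk. This is a Lagrangian isotopy of $L_k$ in $Y$. It ends at an arbitrarily small torus, which we translate far away along a path in $Y$.
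\end{proof}

\subsection{Computation of the invariant}
Mark $K$ by applying $\Psi_\xi$ to a product of charts for $\partial B$ and $\gamma$, with $(q_2,p_2)=(t,h-g(t))$. Mark $L_k$ by applying $E$ to a product of charts for $\partial D$ and $\partial\Delta$.

\begin{proposition}\label{prop:compute}
With this marking, $k\in\mathcal S(K,L_k)$.
\end{proposition}

\begin{proof}
We first make the disks $B_t$ holomorphic. Near $K$, they are the half-cylinders $\{q_2=t,\ p_2=0,\ p_1\leq0\}$, which are $J_{\mathrm{cyl}}$-holomorphic. For small $\e$, they meet the neighborhood $N_\e$ of $L_k$ only over the intervals $I_j$. There they are given by $w=\mathrm{const}$, that is, by $(q_2,p_2)=\mathrm{const}$. So they are $J_R$-holomorphic in $N_\e$ for every $R$.

Extend these structures along $V$ so as to preserve the symplectic splitting $TB_t\oplus(TB_t)^\omega$, and then extend them to $Y$. We obtain an adapted $J$ for which the planes $B_t-K$ form a component of $\M(J)$.

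The intersection number with $V$ is the isomorphism $\pi_1(Y)\to\Z$. Hence $\widetilde Y$ is a chain of copies of $Y$ cut along $V$, separated by lifts $V_j$ of $V-K$. The planes in $V_0$ form a compact component $C$ of $\widetilde\M(J)$, parametrized by $t$.

Consider the loop $E(\{z_0\}\times\partial\Delta)$. Strictly speaking it lies beside $L_k$, so we replace $z_0$ by a point of $\partial D$; by \eqref{eq:disks}, this changes none of its crossings with $V$. Follow the resulting loop from the upper side of $P$. It crosses $V$ downward once along $\partial P$, then $k-1$ times along the spiral, and then once along $\partial P'$. The passages over $I_5$ miss $V$. On the way back along the other edge of the band, it crosses $V$ upward $k+1$ times, in the reverse order.

With a suitable numbering, a lift $\kappa$ of this loop therefore crosses
\[
V_0,V_1,\dots,V_k,V_k,\dots,V_1,V_0
\]
in turn. It crosses $V_0$ at $t=t_1$ and $t=t_3$, with opposite signs. It crosses $V_k$ at $t=t_2$ and $t=t_4$, with opposite signs. Let $\kappa'$ be the image of $\kappa$ under the deck transformation which takes $V_k$ to $V_0$. The sheets containing $\kappa$ and $\kappa'$ are $k$ apart.

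Choose the dual forms with very small supports. By Stokes' theorem, up to signs and additive constants, $f_\kappa|_C$ and $f_{\kappa'}|_C$ are smoothings of the indicator functions of $[t_1,t_3]$ and $[t_2,t_4]$. Since $t_2\in(t_1,t_3)$ and $t_4\notin[t_1,t_3]$, we get $\ell(C;\kappa,\kappa')=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The links $K\sqcup L_k$ are Lagrangian unlinked by Lemma \ref{lem:lagunlinked}. They are not Hamiltonian unlinked, by Proposition \ref{prop:compute} and Corollary \ref{cor:vanish}.

Suppose that infinitely many of them were Hamiltonian isotopic to one link. Transport their markings to that link. The Hamiltonian diffeomorphisms which preserve a product torus in $\C^2$ act on its first homology through a finite group. For a Clifford torus this group is $\Z/2$ \cite{chekanov,yau}. For a non-monotone torus it is trivial, since the area and Maslov classes are independent and both are preserved.

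So infinitely many of the transported markings induce the same bases of homology. By Corollary \ref{cor:spectrum}, they all give the same finite set $\mathcal S$. By Proposition \ref{prop:compute}, this set contains infinitely many values of $k$, which is absurd.
\end{proof}

\subsection{Three components}
\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Take $m=1$. Since $b>3a/2$, we can choose $a'$ with $h_0>0$, $2\delta<a$ and $a'-a<b-a'$. Construct $K$ as before. Enlarge $P$ and $P'$ above $\Omega$ until each has area $a$, and set
\[
L=\partial D\times\partial P,\qquad L'=\partial D'\times\partial P'.
\]
By \eqref{eq:disks}, the tori $K$, $L$ and $L'$ are disjoint Clifford tori of sizes $b,a,a$. As in Lemma \ref{lem:lagunlinked}, the fundamental groups of $L$ and $L'$ map trivially to $\pi_1(Y)$.

Repeat the proof of Proposition \ref{prop:compute} for the link $L\sqcup L'$. Let $\kappa$ and $\kappa'$ be the lifts of $\{\mathrm{pt}\}\times\partial P\subset L$ and $\{\mathrm{pt}\}\times\partial P'\subset L'$ which cross $V_0$. They cross it at $t_1,t_3$ and at $t_2,t_4$ respectively, so $\ell(C;\kappa,\kappa')=\pm1$. By Corollary \ref{cor:vanish}, the link $K\sqcup L\sqcup L'$ is not Hamiltonian unlinked.

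The tori $L$ and $L'$ have disjoint projections to the $z$-plane, so a translation in $w$ separates them. The tori $\Psi_{s\xi}(\partial B\times\gamma)$ project into $\Omega$, and $s\xi=0$ on $I_1\cup I_3$. They therefore give a Hamiltonian isotopy from $K$ to $\partial B\times\gamma$ in the complement of $L$. Since $\partial B\cap\partial D=\emptyset$, a translation in $w$ then separates the two tori. The same argument works for $K\sqcup L'$, with $\delta+s(\xi-\delta)$ in place of $s\xi$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{The range of sizes}
The hypothesis $b\leq2a$ in Section \ref{sec:invariant} cannot be weakened. If $b>2a$, carry out the construction of $K\sqcup L_k$ with $a'<b/2$ and with $\delta$ replaced by $0$. The crossings with $V$ are the same as before, but now the whole polydisk $E(D\times\Delta)$ misses $K$. Extend $\Delta$ by a large distant region and slide $\partial\Delta$ into that region, keeping the enclosed area fixed. This unlinks the tori by a Hamiltonian isotopy.

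The lower bounds $7/4$ and $3/2$ come from our construction, and we do not claim that they are optimal. We do not know whether two Clifford tori in $\R^4$ can be Hamiltonian linked when $1\leq b/a\leq7/4$, or when $b/a>2$.

\subsection{Higher dimensions}
Theorem \ref{thm:A} leaves open the case of three or more Clifford tori in $\R^6$, because the classification in \cite{avvakumov} concerns two components. Our obstruction uses a circle of holomorphic planes and automatic transversality. It therefore says nothing about Hamiltonian unlinking in $\R^{2n}$ for $n\geq3$.

\begin{thebibliography}{99}

\bibitem{abouzaid} M. Abouzaid, \emph{Framed bordism and Lagrangian embeddings of exotic spheres}, Ann. of Math. \textbf{175} (2012).

\bibitem{avvakumov} S. Avvakumov, \emph{The classification of linked $3$-manifolds in $6$-space}, arXiv:1704.06501.

\bibitem{behwz} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003).

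\bibitem{chekanov} Yu. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. \textbf{223} (1996).

\bibitem{cho} C.-H. Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004).

\bibitem{cote} L. C\^ot\'e, \emph{On linking of Lagrangian tori in $\R^4$}, arXiv:1806.07853.

\bibitem{cdr} L. C\^ot\'e and G. Dimitroglou Rizell, \emph{Linking of Lagrangian tori and embedding obstructions in symplectic $4$-manifolds}, arXiv:1909.04753.

\bibitem{dre} G. Dimitroglou Rizell and J. D. Evans, \emph{Unlinking and unknottedness of monotone Lagrangian submanifolds}, Geom. Topol. \textbf{18} (2014).

\bibitem{dgi} G. Dimitroglou Rizell, E. Goodman and A. Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\C P^2$}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem{es} T. Ekholm and I. Smith, \emph{Nearby Lagrangian fibers and Whitney sphere links}, arXiv:1609.07591.

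\bibitem{haefliger-links} A. Haefliger, \emph{Differentiable links}, Topology \textbf{1} (1962).

\bibitem{haefliger} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. \textbf{37} (1962/63).

\bibitem{lazzarini} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. \textbf{9} (2011).

\bibitem{mcduff} D. McDuff, \emph{The local behaviour of holomorphic curves in almost complex $4$-manifolds}, J. Differential Geom. \textbf{34} (1991).

\bibitem{camel} D. McDuff and L. Traynor, \emph{The $4$-dimensional symplectic camel and related results}, in: Symplectic geometry, London Math. Soc. Lecture Note Ser. \textbf{192} (1993).

\bibitem{satoh} S. Satoh, \emph{Virtual knot presentation of ribbon torus-knots}, J. Knot Theory Ramifications \textbf{9} (2000).

\bibitem{schlenk} F. Schlenk, \emph{Embedding problems in symplectic geometry}, de Gruyter, 2005.

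\bibitem{siefring} R. Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. \textbf{15} (2011).

\bibitem{wendl} C. Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem{yau} M.-L. Yau, \emph{Monodromy and isotopy of monotone Lagrangian tori}, arXiv:0807.3404.

\end{thebibliography}

\end{document}
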